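\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ml}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathsf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A global existence criterion for Nakao-type systems]{A necessary and sufficient condition for small data global in-time existence for Nakao-type systems in two and three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

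\begin{document}

\begin{abstract}
We consider weakly coupled systems of $N$ semilinear wave equations in two and three space dimensions. Each component is either undamped or carries its own friction of order $(1+t)^{-\beta_i}$ with $0\le\beta_i<1$. Nakao's problem is the case of one undamped and one constantly damped equation. For general couplings and arbitrary powers, we prove that small data global in-time existence holds if and only if an explicit finite system of linear inequalities is solvable. All critical cases are included. For two components, this gives the critical curve for every pair of friction rates and reveals two new effects. A part of the critical curve may belong to the global existence range, and increasing the friction in one equation may cause blow-up. The proof combines barriers for the linear equations, which replace explicit kernels, with a combinatorial analysis of decay exponents.
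\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{align}\label{System}
\begin{cases}
\displaystyle\partial_t^2u_i-\Delta u_i+b_i(t)\partial_tu_i=\sum_{j=1}^Na_{ij}|u_j|^{p_{ij}},&x\in\R^n,\ t>0,\\
(u_i,\partial_tu_i)(0,x)=\varepsilon(f_i,g_i)(x),&x\in\R^n,
\end{cases}
\end{align}
for $i=1,\dots,N$, where $n\in\{2,3\}$, $a_{ij}\ge0$, $p_{ij}>1$, $\varepsilon>0$ and $f_i,g_i\in\ml{C}_0^\infty(\R^n)$. We write $j\to i$ if $a_{ij}>0$, and we assume that every row and every column of $(a_{ij})$ contains a positive entry. Each component is either \emph{undamped}, that is, $b_i\equiv0$, or \emph{damped}, that is, $b_i\in\ml{C}^1([0,\infty))$ and, for some $\beta_i\in[0,1)$,
\begin{align}\label{Friction}
b_i(t)\approx\la t\ra^{-\beta_i},\qquad|b_i'(t)|\lesssim\la t\ra^{-\beta_i-1},\qquad b_i^2+2b_i'\ge0.
\end{align}
The model is $b_i(t)=\mu_i(1+t)^{-\beta_i}$ with $\mu_i>0$ and $\mu_i\ge2\beta_i$. Such a friction is effective in the sense of \cite{Wirth}, and the linear solution diffuses over distances of order $t^{(1+\beta_i)/2}$. The basic example of \eqref{System} is
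\begin{align}\label{Two}
\begin{cases}
u_{tt}-\Delta u+b_1(t)u_t=|v|^p,\\
v_{tt}-\Delta v+b_2(t)v_t=|u|^q.
\end{cases}
\end{align}

Let us recall the two classical situations, in which all components obey the same linear equation.
\begin{itemize}
\item If $b_1=b_2=0$, the critical curve of \eqref{Two} is
\begin{align*}
\max\left\{\frac{p+2+q^{-1}}{pq-1},\frac{q+2+p^{-1}}{pq-1}\right\}=\frac{n-1}2
\end{align*}
(see \cite{DGM,KO,AKT}). It extends the Strauss exponent of the single equation \cite{John}.
\item If $b_1=b_2=1$, the critical curve is $\max\{p+1,q+1\}=\frac n2(pq-1)$ (see \cite{SW,Narazaki}). It extends the Fujita exponent \cite{TY,Zhang}. A common time-dependent friction is treated in \cite{LNZ,NW}, and systems of several constantly damped equations in \cite{Takeda}.
\end{itemize}
The critical curves of both problems belong to the blow-up range.

Nakao asked what happens when the friction is not shared, namely for $b_1=1$ and $b_2=0$. Blow-up results were obtained in \cite{Wakasugi,CR,KK}, and the first global in-time solutions were constructed by Georgiev and Kita \cite{GK1} and by Chen \cite{Chen}. Very recently, Georgiev and Kita \cite{GK2} for $n=3$ and Phan \cite{Phan} for $n=2$ found the critical curves
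\begin{align}\label{Known}
\frac{2(p+1)}{pq-1}=\min\{3,p\}\ \ (n=3),\qquad\frac{2(p+1)}{pq-2}=\min\left\{2,\frac p2,p-1\right\}\ \ (n=2),
\end{align}
and proved blow-up on them. These works use the explicit kernels of the constantly damped equation, together with weights designed for the system at hand. For other combinations of frictions, only partial information seems to be available. Blow-up results with a scale-invariant or integrable $b_2$ are given in \cite{LP}, and sufficient conditions for global existence with two different effective frictions in \cite{Djaouti}.

Our purpose is to answer Nakao's question for the whole class \eqref{System}. Theorem~\ref{Thm} gives one condition which is necessary and sufficient for small data global in-time existence, whatever the number of components, the coupling, the powers and the rates $\beta_i$. The condition amounts to a finite system of weak and strict linear inequalities. Corollary~\ref{Cor} solves this system for \eqref{Two}, and contains \eqref{Known} as a special case.

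Two obstacles have to be overcome.
\begin{description}
\item[Difficulty I] The components interact in many zones of space-time, which lie between the different diffusion lengths and the light cone. We need the response of each equation to a source in each zone, from above and from below and without any loss, although no explicit kernel is available. We obtain it from barriers for the equation and for its adjoint.
\item[Difficulty II] Critical systems may blow up or not. Blow-up occurs when a continuum of zones contributes equally, so that a logarithm is produced, and when this logarithm enters a critical feedback loop. To show that there is no other mechanism, we start from one positive global solution and construct a system of weights out of its lower bounds.
\end{description}
We use several ideas from earlier work. Weighted $L^\infty$ estimates go back to John \cite{John}. The action of a source near the light cone on the parabolic zone was identified in \cite{GK1,GK2}. The comparison of a logarithmic gain with an a priori upper bound appears in \cite{GK2,Phan}. The multiplier $k$ in \eqref{k} is that of \cite{LNZ}, and Lemma~\ref{Lemma-Apriori} is a standard test function argument as in \cite{Zhang}.

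\medskip
\noindent\textit{Notation.} We put $\la t\ra:=1+t$ and $a_+:=\max\{a,0\}$. The constants in $\lesssim$ and $\approx$, and the constants $c,C$, may depend on the system and on the data, but not on the space-time points or the large parameters under consideration. A \emph{profile} is a tuple $\xi=(\xi_1,\dots,\xi_N)$ of continuous, piecewise affine real functions on the interval $[\gamma_0,2]$ defined below.

\section{Main results}

\subsection{The criterion}

Set $\beta_i:=1$ for undamped components, and
\begin{align*}
\theta_i:=\frac{1+\beta_i}2\in\left[\frac12,1\right],\qquad\gamma_0:=\min_i\theta_i.
\end{align*}
For $\gamma\in[\gamma_0,2]$, we define
\begin{align*}
\rho(\gamma):=\min\{\gamma,1\},\qquad\tau(\gamma):=\min\{1,2-\gamma\},\qquad\vol(\gamma):=n\rho(\gamma)+\tau(\gamma).
\end{align*}
The number $\gamma$ labels the zone where $|x|\approx t^{\rho(\gamma)}$ and $t-|x|\approx t^{\tau(\gamma)}$. Thus, $\gamma=\theta_i$ is a parabolic zone, $\gamma=1$ is the bulk of the light cone and $\gamma=2$ is its boundary. A dyadic piece of this zone has space-time volume $t^{\vol(\gamma)}$.

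A source located at time $t^\lambda$ in the zone $\sigma$ acts on $u_i$ at time $t$ in the zone $\gamma$ through an averaged kernel of size $t^\kappa$. There are three \emph{channels}: heat-like, wave-like and static. Let $\gamma,\sigma\in[\gamma_0,2]$ and $\lambda\in[0,1]$ satisfy $\lambda\tau(\sigma)\le\tau(\gamma)$. The triple $(\gamma,\lambda,\sigma)$ is called \emph{admissible} for $u_i$ in the channel
\begin{itemize}
\item[(H)] if $u_i$ is damped and $\max\{\lambda\rho(\sigma),\theta_i\}=\max\{\rho(\gamma),\theta_i\}$, in which case
\[\kappa:=\lambda\beta_i-n\max\{\rho(\gamma),\theta_i\};\]
\item[(W)] if $u_i$ is undamped and, for $n=3$, also $\lambda\ge\tau(\gamma)$, in which case
\[\kappa:=-\tfrac{n-1}2\big(1+\max\{\lambda,\tau(\gamma)\}\big);\]
\item[(S)] if $\lambda=1$ and $\gamma,\sigma\le\theta_i$, in which case
\[\kappa:=-1-(n-2)\max\{\gamma,\sigma\}.\]
\end{itemize}
We call $(\lambda,\lambda\sigma)\in\R^2$ the \emph{source point} over $\gamma$. In particular, all triples with $\lambda=0$ give the same source point, the \emph{origin}. For a profile $\xi$, a pair $j\to i$ and a triple admissible for $u_i$ in some channel, the \emph{defect} is
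\begin{align}\label{Defect}
D:=\lambda\big(p_{ij}\xi_j(\sigma)-\vol(\sigma)\big)-\kappa-\xi_i(\gamma).
\end{align}
We say that \emph{condition} (G) holds if some profile has the following properties for all $j\to i$ and all channels.
\begin{itemize}
\item[(G1)] $D\ge0$ for every admissible triple.
\item[(G2)] Over each $\gamma$, the defect vanishes at only finitely many source points.
\item[(G3)] If $n=2$, then $D>0$ in the channel (S) whenever $\gamma,\sigma<\theta_i$.
\end{itemize}
Let $\Sigma_0:=\{\theta_1,\dots,\theta_N,1,2\}$. Let $\Sigma$ consist of $\Sigma_0$ and the midpoints between consecutive elements of $\Sigma_0$.

Suppose that the data are supported in $\{|x|\le R_0\}$. To a point of $\ml{D}:=\{t\ge0,\ |x|\le t+R_0\}$ we attach the \emph{scales}
\begin{align}\label{Scales}
T:=t+R_0+2,\qquad R:=\max\{|x|,T^{\gamma_0}\},\qquad\Theta:=T-|x|
\end{align}
and the zone $\gamma(t,x):=\log(RT/\Theta)/\log T\in[\gamma_0,2]$. Then $R\approx T^{\rho(\gamma)}$ and $\Theta\approx T^{\tau(\gamma)}$. Solutions are understood as the continuous mild solutions of Section~\ref{Sec-Positivity}.

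\begin{theorem}[Global in-time existence versus blow-up]\label{Thm}
Let $n\in\{2,3\}$, and consider \eqref{System} under the assumptions above.
\begin{itemize}
\item[(i)] If {\rm(G)} holds with the profile $\xi$, then for all $f_i,g_i\in\ml{C}_0^\infty$ there is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, the solution is global and satisfies
\begin{align*}
|u_i(t,x)|\lesssim\varepsilon\,T^{-\xi_i(\gamma(t,x))}\ \ \mbox{in}\ \ \ml{D}.
\end{align*}
\item[(ii)] If {\rm(G)} fails, and if $f_i=0$, $g_i\ge0$ and $g_i\not\equiv0$ for all $i$, then the solution blows up in finite time for every $\varepsilon>0$.
\item[(iii)] If {\rm(G)} holds, then it holds with a profile which is affine between consecutive points of $\Sigma$. Hence, {\rm(G)} is equivalent to the solvability of the finite system of linear inequalities in Lemma~\ref{Lemma-Vertex}{\rm(c)}. Its unknowns are the at most $N(2N+3)$ numbers $\xi_i(\gamma)$ with $\gamma\in\Sigma$.
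\end{itemize}
\end{theorem}

\begin{remark}[A short test away from the critical cases]\label{Remark-Test}
Consider the following inequalities for $j\to i$ and $\gamma,\sigma\in\Sigma_0$:
\begin{align}
\xi_i(\gamma)&\le\frac{\max\{\rho(\gamma),\theta_i\}}{\rho(\sigma)}\big(p_{ij}\xi_j(\sigma)-\beta_i-\tau(\sigma)\big)&&\mbox{if}\ \ \sigma\ge\max\{\gamma,\theta_i\},\tag{R1}\label{R1}\\
\xi_i(\gamma)&\le p_{ij}\xi_j(\sigma)-2\sigma+(n-2)(\gamma-\sigma)_+&&\mbox{if}\ \ \gamma,\sigma\le\theta_i,\tag{R2}\label{R2}
\end{align}
together with
\begin{align}\tag{R3}\label{R3}
\xi_i(\gamma)\le\begin{cases}n\theta_i&\mbox{if $u_i$ is damped and }\gamma\le\theta_i,\\ \frac{n-1}2&\mbox{if $u_i$ is undamped and }\gamma=2,\\ 1&\mbox{if $u_i$ is undamped, $n=2$ and }\gamma\le1.\end{cases}
\end{align}
All of them are instances of (G1), so (G) fails if they have no solution. If they can all be satisfied strictly, then (G) holds (see the end of Section~\ref{Sec-Vertex}). For one undamped equation they force $\frac2{p-1}\le\xi(1)\le\frac{n-1}2p-1$, which gives the Strauss exponent. For one damped equation they force $\frac{2\theta}{p-1}\le\xi(\theta)\le n\theta$, which gives the Fujita exponent.
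\end{remark}

\subsection{Critical curves for two components}

In \eqref{Two}, let $u$ be damped and $\beta_1\le\beta_2$. Put $\vartheta:=\theta_1/\theta_2\in[\frac12,1]$,
\begin{align*}
\alpha_*:=\begin{cases}\min\{n,np-2\vartheta\}&\mbox{if}\ \ b_2\not\equiv0,\\ \min\{3,p-\beta_1\}&\mbox{if}\ \ b_2\equiv0\ \mbox{and}\ n=3,\\ \min\{2,\frac p2-\beta_1,p-1-\beta_1\}&\mbox{if}\ \ b_2\equiv0\ \mbox{and}\ n=2,\end{cases}
\end{align*}
and
\begin{align*}
\Gamma(p,q):=2(p+1)+(\vartheta^{-1}-1)\big(\alpha_*-(n-2)p\big)_+-\alpha_*(pq-1).
\end{align*}

\begin{coro}[Critical curves]\label{Cor}
The global existence statement of Theorem~\ref{Thm}{\rm(i)} holds for \eqref{Two} if $\Gamma(p,q)<0$, and also if
\begin{align}\label{Exception}
\Gamma(p,q)=0,\qquad n=3,\qquad b_2\equiv0,\qquad0<\beta_1<1,\qquad p<3+\beta_1.
\end{align}
In all other cases, the blow-up statement of Theorem~\ref{Thm}{\rm(ii)} holds.
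\end{coro}

\subsection{Comments and comparison with known results}

\begin{remark}[Global solutions on a critical curve]
For $n=3$ and $b_2\equiv0$, the critical curve is
\begin{align*}
\frac{2(p+1)}{pq-1}=\min\{3,p-\beta_1\}.
\end{align*}
Its branch $p<3+\beta_1$ is a branch of \eqref{Known} for $\beta_1=0$, and it tends to a branch of the wave-wave curve as $\beta_1\to1$. Solutions blow up on both of these limiting curves. By \eqref{Exception}, small solutions are nevertheless global on this branch for every $\beta_1$ in between. An example is $b_1=\la t\ra^{-1/2}$ and $(p,q)=(2,\frac52)$.
\end{remark}

\begin{remark}[More friction may cause blow-up]
Let $n=2$ and $p=q$, and let both components be damped. Then the critical power is $\frac12(1+\sqrt{5+4/\vartheta})$. It equals $2$ for $b_1=b_2=\la t\ra^{-1/2}$. If $b_1$ is increased to the constant $1$, it rises to $\frac12(1+\sqrt{11})$.
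\end{remark}

\begin{remark}[Scope]
The last condition in \eqref{Friction} makes the propagator positive. It holds for constant friction, and it follows from the other two conditions for large $t$. We do not treat $n\ge4$, different propagation speeds, or non-effective and increasing frictions. Our data are compactly supported, whereas \cite{Chen,GK2} construct solutions for wider classes of data.
\end{remark}

\section{Preliminaries}

\subsection{Reduction to finitely many inequalities}\label{Sec-Vertex}

Let $\Sigma'\subset[\gamma_0,2]$ be a finite set containing $\Sigma_0$, and let $\xi$ be affine between its consecutive points. Fix $j\to i$, a channel and $\gamma$. Cut the set of admissible source points over $\gamma$ along the rays $\sigma\in\Sigma'$. In (W) cut it also along $\lambda=\tau(\gamma)$, and in (S) also at $\sigma=\gamma$. The functions $\lambda\rho(\sigma)$, $\lambda\tau(\sigma)$ and $\lambda\xi_j(\sigma)$ are linear in $(\lambda,\lambda\sigma)$ between consecutive rays. Hence, we obtain finitely many closed convex polygons, segments or points on which $D$ is affine. We call them \emph{$\Sigma'$-cells}.

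Their vertices are the origin (if admissible), the \emph{diagonal point} $(\lambda,\sigma)=(1,\gamma)$, and the following points with $\sigma\in\Sigma'$:
\begin{align}\label{Vertices}
\begin{aligned}
&\mbox{(H)}&&\lambda=\min\big\{1,\max\{\rho(\gamma),\theta_i\}/\rho(\sigma)\big\},\ \mbox{where}\ \gamma\le\max\{\sigma,\theta_i\};\\
&\mbox{(W)}&&\lambda=\tau(\gamma)\ \ \mbox{or}\ \ \lambda=\min\{1,\tau(\gamma)/\tau(\sigma)\},\ \mbox{the latter being $1$ if}\ \sigma=2;\\
&\mbox{(S)}&&\lambda=1,\ \mbox{where}\ \sigma\le\theta_i.
\end{aligned}
\end{align}
Let $\gamma$ run through an open interval $I$ between consecutive points of $\Sigma'$. Then the cells keep their combinatorial type, each vertex moves affinely in $\gamma$, and $D$ is an affine function of $\gamma$ along each vertex. The limits of a vertex over the endpoints of $I$ are admissible, since admissibility is a closed condition.

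\begin{lemma}[Vertex principle]\label{Lemma-Vertex}
Let $\xi$ be as above.
\begin{itemize}
\item[(a)] If {\rm(G1)} holds for $\gamma\in\Sigma'$, then it holds for all $\gamma$. Given {\rm(G1)}, the same is true for each of {\rm(G2)} and {\rm(G3)}.
\item[(b)] Assume {\rm(G1)}. A vertex which is a zero of $D$ over one $\gamma\in I$ is a zero over all of $\bar I$. If two distinct vertices of one cell are zeros, then their limits over some endpoint of $I$ span a non-degenerate segment of zeros.
\item[(c)] The properties {\rm(G1)--(G3)} are equivalent to the following system over the points $\gamma\in\Sigma'$: $D\ge0$ at each vertex; the sum of $D$ over any two distinct vertices of one cell is positive; and, if $n=2$, $D>0$ at the vertices of {\rm(S)} with $\gamma,\sigma<\theta_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The assertion on (G1) follows by convexity, first along each vertex and then in each cell. A non-negative affine function on $\bar I$ with an interior zero vanishes identically. Two affine maps which agree at both endpoints of $I$ coincide. This proves (b).

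Under (G1), the zeros in a cell form the convex hull of the vanishing vertices. So there are infinitely many of them exactly when two vertices vanish, and (b) gives the assertion on (G2). If (G3) fails over $\gamma\in I$, then some vertex with $\sigma<\theta_i$ vanishes, and its limit over the left endpoint of $I$ violates (G3). Part (c) follows from the same observations.
\end{proof}

For $\Sigma'=\Sigma_0$ and $\gamma\in\Sigma_0$, we insert \eqref{Vertices} into \eqref{Defect}. The origin gives \eqref{R3}. The other vertices give \eqref{R1} and \eqref{R2}, except for those of (H) and (W) with $\sigma<\theta_i$. The latter give \eqref{R2} with $\gamma$ replaced by $\theta_i$ on the right-hand side, which is a weaker inequality. Together with Lemma~\ref{Lemma-Vertex}, this proves the claim in Remark~\ref{Remark-Test}.

\subsection{Positivity and mild solutions}\label{Sec-Positivity}

We drop the index $i$ and put $L:=\partial_t^2-\Delta+b(t)\partial_t$. The substitution $w=\mathrm{e}^{\frac12\int_0^tb}u$ transforms $L$ into $\partial_t^2-\Delta-\frac14(b^2+2b')$. By the Poisson and Kirchhoff formulas, the free propagator $\ml{E}_0(t)$ is a non-negative measure. So, by \eqref{Friction} and the Neumann series, the propagator of $L$ is the convolution with a radial measure
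\begin{align}\label{Positive}
\ml{E}(t,s)\ge\mathrm{e}^{-\frac12\int_s^tb}\,\ml{E}_0(t-s)\ge0
\end{align}
supported in $\{|x|\le t-s\}$. Therefore, the Duhamel operator and its adjoint,
\begin{align*}
KF(t):=\int_0^t\ml{E}(t,s)\ast F(s)\dd s,\qquad K^*F(s):=\int_s^\infty\ml{E}(t,s)\ast F(t)\dd t,
\end{align*}
preserve order. In particular, $KF\le W$ if $W$ has zero Cauchy data and $LW\ge F$.

A \emph{mild solution} of \eqref{System} is a continuous solution of
\begin{align*}
u_i=\varepsilon u_i^{\mathrm{lin}}+\sum_ja_{ij}K_i|u_j|^{p_{ij}},
\end{align*}
where $u_i^{\mathrm{lin}}$ solves the linear problem with data $(f_i,g_i)$. The usual contraction argument in $L^\infty$ gives a unique maximal solution. It is supported in $\ml{D}$, and it is unbounded if its lifespan is finite.

In the damped case, $\int_s^tb\gtrsim(t-s)\la t\ra^{-\beta}$. Splitting the integral at $\la t\ra=2\la s\ra$, we find for each fixed $C_0\ge0$
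\begin{align}\label{ODE}
\int_s^\infty\left(\frac{\la t\ra}{\la s\ra}\right)^{C_0}\mathrm{e}^{-\int_s^tb}\dd t\approx\la s\ra^\beta.
\end{align}
This estimate and an integration by parts give
\begin{align}\label{k}
k(s):=\int_s^\infty\mathrm{e}^{-\int_s^tb}\dd t\approx\la s\ra^\beta,\qquad k'=bk-1=O(\la s\ra^{\beta-1}).
\end{align}
The total mass of $\ml{E}(t,s)$ solves $y''+by'=0$ with data $(0,1)$ at time $s$. Hence, it is at most $k(s)$.

\subsection{Upper bounds for the linear equations}

Define $z(t,x):=(\log T,\log(RT/\Theta))$ on $\ml{D}$. A \emph{block} is a non-empty preimage under $z$ of a half-open unit lattice square. We fix one point in each block and denote its scales by $(T',R',\Theta')$. All points of the block have comparable scales.

\begin{lemma}[Response to a block]\label{Lemma-Upper}
Let $\ml{B}$ be a block, and let $(t,x)\in\ml{D}$ have the scales $(T,R,\Theta)$. Then $K\one_{\ml{B}}(t,x)=0$ unless $T'\lesssim T$ and $\Theta'\lesssim\Theta$. In the undamped case with $n=3$, it vanishes also unless $\Theta\lesssim T'$. Moreover, for each fixed $M>0$,
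\begin{align*}
K\one_{\ml{B}}(t,x)\lesssim R'^{\,n}\Theta'\,(\ml{K}+\ml{K}_{\mathrm S}).
\end{align*}
Here, with $\varrho:=\max\{R,T^\theta\}$ and $\varrho':=\max\{R',T^\theta\}$,
\begin{align*}
\ml{K}:=\begin{cases}T'^{\,\beta}\varrho^{-n}\min\{\varrho/\varrho',\varrho'/\varrho\}^M&\mbox{in the damped case},\\ (T\max\{T',\Theta\})^{-\frac{n-1}2}&\mbox{in the undamped case}.\end{cases}
\end{align*}
The term $\ml{K}_{\mathrm S}$ is present only if $T\approx T'\approx\Theta\approx\Theta'$ and $R,R'\lesssim T^\theta$, and then
\begin{align*}
\ml{K}_{\mathrm S}:=T^{-1}\max\{R,R'\}^{2-n}\left(1+\left|\log\frac{T^\theta}{\max\{R,R'\}}\right|\right)^{3-n}.
\end{align*}
\end{lemma}

\begin{proof}
The vanishing statements follow from the finite speed of propagation and Huygens' principle. We write $S:=T'$ and $r:=|x|$, and we fix a small $c_0>0$. Note that $\Theta'\approx S$ if $R'<c_0S$.

\smallskip
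\noindent\textit{Step 1: A Gaussian barrier in the damped case.} Let $A(t):=1+\int_0^t\frac1b\approx\la t\ra^{2\theta}$ and $H:=(4\pi A)^{-n/2}\mathrm{e}^{-r^2/(4A)}$. Then $bH_t=\Delta H$. With $\omega:=A'/A$ and $\zeta:=r^2/(4A)-\frac n2$, one has
\begin{align*}
H_t=\omega\zeta H,\qquad H_{tt}=\big(\omega^2\zeta^2+\omega'\zeta-\omega^2(\zeta+\tfrac n2)\big)H.
\end{align*}
We know that $0<\omega\lesssim\la t\ra^{-1}$, $|\omega'|\lesssim\omega\la t\ra^{-1}$ and $\zeta\ge-\frac n2$. Completing the square, we get $2H_t\ge-C_0\la t\ra^{-1}H$ and $LH=H_{tt}\ge-C_0\la t\ra^{-2}H$. Let $\chi$ solve
\begin{align*}
\chi''+(b-C_0\la t\ra^{-1})\chi'=C_0\la t\ra^{-2}\chi+\one_{\{T\approx S\}},\qquad\chi(0)=\chi'(0)=0.
\end{align*}
Then $\chi,\chi'\ge0$, and so $L(\chi H)\ge\one_{\{T\approx S\}}H$. By \eqref{ODE},
\begin{align*}
\chi(t)\lesssim S^{1+\beta}+\int_0^t\la s\ra^{\beta-2}\chi(s)\dd s.
\end{align*}
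Since $\beta<1$, Gronwall's inequality gives $\chi\lesssim S^{1+\beta}$.

Let $E$ be a ball $\{r\lesssim R'\}$ with $R'\approx S^\theta$, or an annulus $\{r\approx R'\}$ with $R'\gtrsim S^\theta$. Then $H\ast\one_E\gtrsim\one_E$ for $T\approx S$. Convolving the barrier with $\one_E$, we obtain for $T\gtrsim S$
\begin{align}\label{Gauss}
K\one_{\{T\approx S\}\times E}\lesssim S^{1+\beta}H\ast\one_E\lesssim R'^{\,n}S\,\ml{K}.
\end{align}
For the last step, use $H\ast\one_E\lesssim\min\{1,R'^{\,n}T^{-n\theta}\}$ if $\varrho\approx\varrho'$. Otherwise $\operatorname{dist}(x,E)\approx\max\{\varrho,\varrho'\}$, and the Gaussian decay applies. This settles the damped blocks with bounded $S$, and those with $c_0S^\theta\le R'<c_0S$.

\smallskip
\noindent\textit{Step 2: Damped blocks with $R'\ge c_0S$ and $S$ large.} Such a block lies in a layer
\begin{align*}
\Lambda_C:=\{S/C\le T,r\le CS,\ |T-r|\le C\Theta'\}.
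\end{align*}
Put $W:=\Theta'S^\beta\omega\,\psi((T-r)/\Theta')$. Here $\omega=\omega(T/S,r/S)\ge0$ is a cut-off which equals $1$ on $\Lambda_C$. The function $\psi$ is smooth and non-decreasing, $\psi'=1$ on $[-C,C]$, and $\psi'=0$ outside $[-2C,2C]$. The terms with $\psi''$ cancel in $LW$, so that
\begin{align*}
LW=S^\beta b\,\omega\psi'+O(S^{\beta-1})\one_{\Lambda_{2C}}+O(\Theta'/S)\one_{\{T\approx r\approx S\}}.
\end{align*}
Since $|W|\lesssim S^n\Theta'\ml{K}$, the estimate \eqref{Gauss} yields
\begin{align*}
K\one_{\Lambda_C}\lesssim S^n\Theta'\ml{K}+S^{\beta-1}K\one_{\Lambda_{2C}}.
\end{align*}
We iterate this a fixed number $J\ge(1-\beta)^{-1}$ of times. The remaining factor $S^{J(\beta-1)}$ is at most $\Theta'/S$, and \eqref{Gauss} bounds the last term as well.

\smallskip
\noindent\textit{Step 3: Undamped blocks with $R'\ge c_0S$.} The function $\Psi:=S^{n-1}((T+S)^2-r^2)^{-\frac{n-1}2}$ solves the wave equation for $r<T+S$. Put
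\begin{align*}
W:=S\Theta'\Psi\min\big\{(T-r)_+/\Theta',C\big\}.
\end{align*}
This function is supported in $\{r\le T\}$, and in the sense of distributions
\begin{align*}
LW=(n-1)S\,\Psi\,\frac{T+S-r}{r(T+S+r)}\one_{\{0<T-r<C\Theta'\}}\gtrsim\one_{\{T\lesssim S,\ 0<T-r<C\Theta'\}}.
\end{align*}
Comparing from the time $T=0$, we conclude that
\begin{align}\label{Cone}
K\one_{\{T\lesssim S,\ 0<T-r<C\Theta'\}}\lesssim W\lesssim S^n\Theta'\ml{K}.
\end{align}
This also covers all undamped blocks with bounded $S$.

\smallskip
\noindent\textit{Step 4: Blocks with $R'<c_0S^\theta$ and $S$ large, in both cases.} Let $\ell:=\sqrt{c_0}\,S^\theta$ and $d:=\sqrt{r^2+R'^{\,2}}$. Let $\ml{G}:=1/d$ if $n=3$, and $\ml{G}:=\log(8\ell/d)$ if $n=2$. Then
\begin{align*}
-\Delta\ml{G}=nR'^{\,2}d^{-n-2},\qquad\Delta d\ge1/d,\qquad\ml{G}\lesssim\ell^{3-n}/d.
\end{align*}
Take cut-offs $\omega,\tilde\omega$ of the form $\omega_1(T/S)\omega_2(x/\ell)$ such that $\omega=1$ on $\ml{B}$ and $\tilde\omega=1$ on $\operatorname{supp}\omega$, with $\omega_2=1$ on the unit ball. They satisfy $|\omega_{tt}|+b|\omega_t|\lesssim\ell^{-2}$. Consequently,
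\begin{align*}
L(\omega R'^{\,n}\ml{G})\ge c\one_{\ml{B}}-C\left(\frac{R'}\ell\right)^n\frac\ell d\,\tilde\omega,\qquad L(-\tilde\omega\ell d)\ge\frac\ell d\,\tilde\omega-C\one_{\operatorname{supp}\tilde\omega}.
\end{align*}
It follows that
\begin{align*}
K\one_{\ml{B}}\lesssim\omega R'^{\,n}\ml{G}+(R'/\ell)^nK\one_{\operatorname{supp}\tilde\omega}.
\end{align*}
The first term is $O(R'^{\,n}S\ml{K}_{\mathrm S})$. The second one is $O(R'^{\,n}S\ml{K})$ by \eqref{Gauss} or \eqref{Cone}.
\end{proof}

\subsection{Lower bounds for the linear equations}

From now on, $T$ also denotes a large parameter. For $\nu\ge2$, put
\begin{align*}
Q_\nu(T,\gamma):=\begin{cases}\{T\le t\le\nu T,\ |x|\le t^\gamma\}&\mbox{if}\ \ \gamma\le1,\\ \{T\le t\le\nu T,\ 0\le t-|x|\le\nu T^{2-\gamma}\}&\mbox{if}\ \ \gamma>1.\end{cases}
\end{align*}
The volume of this set is comparable to $T^{\vol(\gamma)}$, with constants depending only on $\nu$.

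\begin{lemma}[Adjoint lower bound]\label{Lemma-Lower}
For each $\nu\ge2$ there are $\nu'\ge\nu$ and $c>0$ with the following property. If $(\gamma,\lambda,\sigma)$ is admissible in some channel and $T$ is sufficiently large, depending on the triple, then
\begin{align*}
K^*\one_{Q_{\nu'}(T,\gamma)}\ge c\,T^{\vol(\gamma)+\kappa}\ \ \mbox{on}\ \ Q_\nu(T^\lambda,\sigma).
\end{align*}
For the triples in {\rm(G3)}, this holds with every constant $c$.
\end{lemma}

\begin{proof}
Write $Q:=Q_{\nu'}(T,\gamma)$, $S:=T^\lambda$, $R:=T^{\rho(\gamma)}$ and $\Theta:=T^{\tau(\gamma)}$. Let $(s,y)\in Q_\nu(S,\sigma)$. Then $|y|\le\nu S^{\rho(\sigma)}$ and $0\le s-|y|\le\nu\Theta$. All constants below depend only on $\nu$ and $b$.

\smallskip
\noindent\textit{Undamped case, $\gamma\le1$.} Let $\nu'\ge6\nu$ and $|x|\le R$, so that $|x-y|\le2\nu T$. Consider $\int_T^{\nu'T}\ml{E}_0(t-s,x-y)\dd t$. If $n=3$, then $\lambda=1$ and $s\ge T$, and this integral equals $(4\pi|x-y|)^{-1}$. If $n=2$, it is at least
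\begin{align*}
\frac1{2\pi}\int_{\max\{T,s+|x-y|\}}^{6\nu T}\frac{\mathrm{d}t}{t-s}\gtrsim1,
\end{align*}
and for $\lambda=1$ it is at least $\frac1{2\pi}\log(5\nu T/|x-y|)$. Integration over $|x|\le R$ gives the claims for (W), (S) and (G3).

\smallskip
\noindent\textit{Undamped case, $\gamma>1$.} Let $2\nu T\le t\le3\nu T$ and $x=y+(t-s-h)e$. Here $0\le h\le\Theta$, and the unit vector $e$ makes an angle of at most $\min\{1,\Theta/S\}^{1/2}$ with $y$. Then
\begin{align*}
0\le t-|x|\le s-y\cdot e+h\le3\nu\Theta,
\end{align*}
so $(t,x)\in Q$. For $n=3$ we have $\Theta\le S$, and the $\ml{E}_0(t-s)$-measure of this set of points $x$ is $\gtrsim T\Theta/S$. For $n=2$ it is $\gtrsim(T\Theta)^{1/2}\min\{1,\Theta/S\}^{1/2}$. Integration in $t$ gives
\begin{align*}
K^*\one_Q(s,y)\gtrsim T^n\Theta\,(T\max\{S,\Theta\})^{-\frac{n-1}2},
\end{align*}
which is the claim.

\smallskip
\noindent\textit{Damped case.} By \eqref{k}, the formal adjoint of $L$ satisfies
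\begin{align*}
L^*(k\phi)=\ml{L}\phi:=(k\phi_t)_t-\phi_t-k\Delta\phi.
\end{align*}
If $\phi\in\ml{C}^2$ vanishes for large $t$, then $k\phi=K^*\ml{L}\phi$. Suppose that $\ml{L}\phi\le B\one_Q+\mathsf{e}(t)$ for $t\ge s$, where $\mathsf{e}\ge0$. The bound on the mass of $\ml{E}$ then gives
\begin{align}\label{Adjoint}
B\,K^*\one_Q(s,y)\ge k(s)\left(\phi(s,y)-\int_0^\infty\mathsf{e}\dd t\right).
\end{align}
Let $\psi$ be a smooth cut-off with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. We distinguish three ranges of $\gamma$.

If $\theta<\gamma\le1$, take $\phi:=\psi(t/(4\nu^2T))\,\psi(|x|/(\nu R))$. Then $\phi(s,y)=1$. Since $\gamma\ge\frac12$, the function $\phi_t$ is supported in $Q$. So we may take $B=C/T$ and $\mathsf{e}=CkR^{-2}\one_{\{t\le CT\}}$. As $\int\mathsf{e}\lesssim T^{2\theta-2\gamma}\to0$, we get $K^*\one_Q(s,y)\gtrsim TS^\beta$, as required.

If $\gamma>1$, then $\lambda=1$. Take $\phi:=\omega(|x|/T)\,\psi((t-|x|)/(\nu\Theta))$, where $\omega\in\ml{C}_0^\infty((0,\infty))$ equals $1$ on $[\frac12,\nu]$. Then $\phi(s,y)=1$, and the terms with $\psi''$ cancel in $\ml{L}\phi$. So we may take $B=C/\Theta$ and $\mathsf{e}=CkT^{-2}\one_{\{t\le CT\}}$. As $\int\mathsf{e}\to0$, we get $K^*\one_Q(s,y)\gtrsim\Theta T^\beta$, as required.

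Finally, let $\gamma\le\theta$. Put
\begin{align*}
\ell:=T^\theta,\qquad\eta:=R^n\ell^{2-n},\qquad d:=\sqrt{|x|^2+R^2},\qquad a(t):=\int_0^tk,\qquad a_1:=a(\nu T)\approx\ell^2.
\end{align*}
Choose a cut-off $\chi$ with $|\chi^{(l)}|\lesssim\ell^{-2l}$ for $l\le2$, which equals $1$ on $[a_1,3a_1]$ and vanishes beyond $4a_1$. We require $\chi=1$ on $[0,a_1]$ if $\lambda=1$, and $\chi=0$ on $[0,a(T)]$ if $\lambda<1$. With $\zeta(x):=\psi(2|x|/R)$, define
\begin{align*}
\Phi(a,x):=\int_0^\infty\chi(a+h)\,\mathrm{e}^{h\Delta}\zeta(x)\dd h,\qquad\phi_0(t,x):=\Phi(a(t),x).
\end{align*}
Since $-\Phi_a-\Delta\Phi=\chi\zeta$, we have $\ml{L}\phi_0=k\chi\zeta+(k^2\Phi_a)_t$. The first term is at most $CT^\beta\one_Q$ for $t\ge s$.

From $\mathrm{e}^{h\Delta}\zeta\lesssim R^n(h+d^2)^{-n/2}$ we obtain $|\partial_a^l\Phi|\lesssim\ell^{-2l}\eta\,(1+\ell/d)$ for $l=1,2$. The term $\ell/d$ can be omitted for $t\le T/2$, because there only $h\gtrsim\ell^2$ contributes. By \eqref{k} and $k^2\ell^{-2}\lesssim\la t\ra^{\beta-1}$ for $t\lesssim T$, it follows that
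\begin{align*}
|(k^2\Phi_a)_t|\lesssim k\la t\ra^{\beta-1}\eta\,\ell^{-2}\left(1+\frac\ell d\one_{\{t\ge T/2\}}\right)\one_{\{t\le\nu'T\}}.
\end{align*}
To remove the singular term, let $\omega=\omega_1(t/T)\omega_2(x/\ell)\ge0$ be a cut-off which equals $1$ for $T/2\le t\le\nu'T$ and $|x|\le\ell$. As $\Delta d\ge1/d$, we have $\ml{L}(\omega d/\ell)\le k\ell^{-2}(C-\omega\ell/d)$. Hence, for large $C_1$, the function $\phi:=\phi_0+C_1T^{\beta-1}\eta\,\omega d/\ell$ satisfies the hypothesis of \eqref{Adjoint} with
\begin{align*}
B=CT^\beta,\qquad\mathsf{e}=C\la t\ra^{2\beta-1}\eta\,\ell^{-2}\one_{\{t\le CT\}},\qquad\int\mathsf{e}=o(\eta).
\end{align*}
Since $|y|\le\nu\ell$ and $a(s)\le a_1$, we have $\phi_0(s,y)\gtrsim\eta$. Thus, $K^*\one_Q(s,y)\gtrsim(S/T)^\beta\phi_0(s,y)\gtrsim(S/T)^\beta\eta$. This is the claim for (H), and for (S) if $\max\{\gamma,\sigma\}=\theta$. In the remaining case of (S), one has $d(y)\lesssim T^{\max\{\gamma,\sigma\}}=o(\ell)$ and
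\begin{align*}
\phi_0(s,y)\gtrsim R^n\int_{d(y)^2}^{a_1}h^{-n/2}\dd h.
\end{align*}
This gives the claim for $n=3$, and an additional factor of order $\log T$ for $n=2$.
\end{proof}

\section{Global in-time existence}

We prove Theorem~\ref{Thm}(i). Let $\xi$ satisfy (G1)--(G3), and put $w_i:=T^{-\xi_i(\gamma(t,x))}\one_{\ml{D}}$.

\begin{lemma}[Weighted estimate]\label{Lemma-Weighted}
If $j\to i$, then $K_iw_j^{p_{ij}}\lesssim w_i$.
\end{lemma}

\begin{proof}
We use a form of Hoffman's error bound \cite{Hoffman}. If $F\ge0$ is continuous, piecewise linear and positively homogeneous on a polyhedral cone, then
\begin{align}\label{Hoffman}
F\approx\operatorname{dist}(\cdot,\{F=0\}).
\end{align}
To see this, decompose the cone into finitely generated cones on which $F$ is linear, and discard the generators on which $F$ is positive.

Let $\ml{C}:=\{z\in\R^2:\gamma_0z_1\le z_2\le2z_1\}$. Write $z=z_1(1,\gamma)$ for the target and $z'=z_1(\lambda,\lambda\sigma)$ for the source. Fix a channel. By the same formula, $z_1D$ extends to a continuous, piecewise linear, homogeneous function $\tilde D$ on $\ml{C}\times\ml{C}$. Let $V(z,z')\ge0$ be $z_1$ times the sum of the amounts by which the conditions defining admissibility, including $\lambda\le1$, are violated. It is a function of the same kind, and its zero set is the admissible set.

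We have $\tilde D\ge0$ on $\{V=0\}$, so $\tilde D\ge-CV$ by \eqref{Hoffman}. Choose $M>C$ and use \eqref{Hoffman} again:
\begin{align*}
\tilde D+MV\gtrsim\operatorname{dist}\big((z,z'),Z\big),\qquad Z:=\{V=\tilde D=0\}.
\end{align*}
Now take $z=z(t,x)$, and let $z'$ be the value of this map at the chosen point of a block $\ml{B}$. Lemma~\ref{Lemma-Upper} states that
\begin{align*}
\frac{K_i(w_j^{p_{ij}}\one_{\ml{B}})}{w_i}(t,x)\lesssim\sum_{\mathrm{channels}}\mathrm{e}^{-\tilde D-MV},
\end{align*}
except that for $n=2$ the channel (S) carries the factor $1+|\theta_iz_1-\max\{z_2,z_2'\}|$. By (G3), the Lipschitz function $\theta_iz_1-\max\{z_2,z_2'\}$ vanishes on $Z$. So each term is $O(\mathrm{e}^{-c\operatorname{dist}((z,z'),Z)})$.

The set $Z$ is a finite union of polyhedral cones. By (G2) and convexity, each of them contains at most one point over each $z$. Hence, each lies in the graph of a linear map $z\mapsto P_lz$, and
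\begin{align*}
\operatorname{dist}\big((z,z'),Z\big)\gtrsim\min_l|z'-P_lz|.
\end{align*}
There is at most one block for each lattice square. Therefore, the sum over all blocks is bounded uniformly in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}{\rm(i)}]
Let $\chi(t)$ be a cut-off which equals $1$ near $t=0$. Then $u_i^{\mathrm{lin}}=\chi u_i^{\mathrm{lin}}+K_iF_i$, where $F_i$ is bounded and compactly supported in $\ml{D}$. Since some $j\to i$ exists, Lemma~\ref{Lemma-Weighted} gives $|u_i^{\mathrm{lin}}|\lesssim w_i$.

Let $X(t)$ be the supremum of $|u_i|/w_i$ over all $i$ and over the part of $\ml{D}$ up to time $t$. This function is continuous, $X(0)\le C\varepsilon$, and Lemma~\ref{Lemma-Weighted} yields
\begin{align*}
X(t)\le C\varepsilon+C\sum_{j\to i}X(t)^{p_{ij}}.
\end{align*}
For small $\varepsilon$, it follows that $X\le2C\varepsilon$ throughout the lifespan. So the solution is global.
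\end{proof}

\section{Blow-up and completeness of the criterion}

This section is devoted to the following statement.

\begin{prop}[From a solution to a profile]\label{Prop}
Suppose that \eqref{System} has a global solution for some $\varepsilon>0$ and some data as in Theorem~\ref{Thm}{\rm(ii)}. Then {\rm(G)} holds with a profile which is affine between consecutive points of $\Sigma$.
\end{prop}

Part (ii) of Theorem~\ref{Thm} is an immediate consequence. Part (iii) follows by combining the proposition with part (i) and Lemma~\ref{Lemma-Vertex}.

We fix such a global solution, and constants may now depend on it. By \eqref{Positive}, all $u_i$ are non-negative. Define
\begin{align*}
\ml{M}_\nu(i,\gamma;T):=T^{-\vol(\gamma)}\int_{Q_\nu(T,\gamma)}u_i\dd x\dd t,\qquad\ml{A}_\nu(i,\gamma;m):=\liminf_{T\to\infty}T^m\ml{M}_\nu(i,\gamma;T).
\end{align*}
Both quantities are non-decreasing in $\nu$.

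\subsection{A priori bound and transfer of lower bounds}

\begin{lemma}[A priori bound]\label{Lemma-Apriori}
For $T\ge2$, one has $\ml{M}_\nu(i,\gamma;T)\le C_\nu$.
\end{lemma}

\begin{proof}
For each $j$, choose $i=i(j)$ with $j\to i$, and put $p_j:=p_{ij}$. Let $\zeta$ be a translate of a fixed cut-off, supported in $\{t>0\}$, and let $l$ be large. We test the $i$-th equation against $\zeta^l$. Since $b_i$ and $b_i'$ are bounded,
\begin{align*}
I_j:=\int u_j^{p_j}\zeta^l\lesssim\int u_i\zeta^{l-2}\lesssim I_i^{1/p_i}.
\end{align*}
As all $p_i>1$, the number $\max_jI_j$ is bounded independently of the translate. It remains to cover $Q_\nu(T,\gamma)$ by $O(T^{\vol(\gamma)})$ unit cubes.
\end{proof}

\begin{lemma}[Transfer]\label{Lemma-Transfer}
For each $\nu\ge2$ there are $\nu'$ and $c>0$ such that the following holds for all $j\to i$, all $\gamma$ and all channels, with $p:=p_{ij}$.
\begin{itemize}
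\item[(a)] If $(\gamma,\lambda,\sigma)$ is admissible and $\lambda>0$, then for large $T$
\begin{align*}
\ml{M}_{\nu'}(i,\gamma;T)\ge c\,T^{\lambda\vol(\sigma)+\kappa}\ml{M}_\nu(j,\sigma;T^\lambda)^p.
\end{align*}
For the triples in {\rm(G3)}, this holds with every constant $c$.
\item[(b)] If the origin is admissible over $\gamma$, then $\ml{A}_{\nu'}(i,\gamma;-\kappa)\ge c$.
\item[(c)] Let $(\lambda_l,\sigma_l)$, $1\le l\le J$, give distinct admissible source points over $\gamma$, with $\lambda_l>0$. Suppose that $\ml{A}_\nu(j,\sigma_l;m_l)\ge A>0$ and $\lambda_l(pm_l-\vol(\sigma_l))-\kappa_l=m$ for all $l$. Then $\ml{A}_{\nu'}(i,\gamma;m)\ge cJA^p$.
\end{itemize}
\end{lemma}

\begin{proof}
With $Q:=Q_{\nu'}(T,\gamma)$, the mild formulation gives
\begin{align}\label{Duality}
\int_Qu_i\ge a_{ij}\int u_j^p\,K_i^*\one_Q.
\end{align}
Part (a) follows from Lemma~\ref{Lemma-Lower} and H\"older's inequality.

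For (b), choose $y_0\ne0$ with $g_j(y_0)>0$. By \eqref{Positive}, $u_j(t,x)>0$ whenever $|x-y_0|=t>0$. For large $t$, some of these points satisfy $|x|<t$. Hence, $\int_{Q_\nu(1,1)}u_j^p>0$ after enlarging $\nu$, and we use Lemma~\ref{Lemma-Lower} with $\lambda=0$.

For (c), let $p'$ be the conjugate exponent of $p$, and put
\begin{align*}
Q_l:=Q_\nu(T^{\lambda_l},\sigma_l),\qquad e_l:=|Q_l|^{-1/p'}\one_{Q_l},\qquad F:=\big(T^{m-\vol(\gamma)}K_i^*\one_Q\big)^{1/p}u_j.
\end{align*}
Lemma~\ref{Lemma-Lower} gives $\int Fe_l\ge cA$ for large $T$. Two of the sets $Q_l$ are disjoint for large $T$, unless their volumes have different orders. Indeed, different $\lambda_l$ give disjoint time intervals, and $\vol(\sigma)=\vol(\tilde\sigma)$ with $\sigma<\tilde\sigma$ forces $\sigma<1<\tilde\sigma$. Removing from each $Q_l$ the sets of smaller order changes $e_l$ by $o(1)$ in $L^{p'}$. So $\|\sum_le_l\|_{L^{p'}}\to J^{1/p'}$. H\"older's inequality yields $\liminf\|F\|_{L^p}\ge cAJ^{1/p}$, and \eqref{Duality} completes the proof.
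\end{proof}

\subsection{Proof of Proposition~\ref{Prop}}

A \emph{node} is a pair $v=(i,\gamma)$ with $\gamma\in\Sigma_0$, and we write $\xi_v:=\xi_i(\gamma)$. Consider the inequality $D\ge0$ at the vertices of the $\Sigma_0$-cells over $v$. At the origin it is \eqref{R3}. At every other vertex it has the form
\begin{align}\label{Arrow}
\xi_v\le\lambda p_{ij}\xi_{v'}-\mathsf{c},\qquad v'=(j,\sigma),\qquad\mathsf{c}:=\lambda\vol(\sigma)+\kappa,
\end{align}
and we regard it as an \emph{arrow} from $v'$ to $v$. These inequalities were listed at the end of Section~\ref{Sec-Vertex}. Since $\sigma\ge\frac12$, we always have $\mathsf{c}\ge0$, and $\mathsf{c}>0$ if $\sigma\le1$.

\medskip
\noindent\textit{Step 1: The greatest solution at the nodes.}
A \emph{path} starts with an inequality \eqref{R3} and follows finitely many arrows. Its \emph{value} is the upper bound for $\xi_v$ at its last node obtained by chaining these inequalities. By Lemma~\ref{Lemma-Transfer}, a path to $v$ with value $m$ gives $\ml{A}_\nu(v;m)>0$ for some $\nu$. So $m\ge0$ by Lemma~\ref{Lemma-Apriori}.

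Call $v$ \emph{reachable} if some path ends at $v$, and let $\xi_v^0\ge0$ be the infimum of the values of such paths. Then $\xi^0$ is the greatest solution of \eqref{R3} and \eqref{Arrow} on the reachable nodes. It is positive. Indeed, every node with $\sigma\le1$ has an outgoing arrow with $\mathsf{c}>0$, and every node with $\sigma=2$ has an arrow to a node with $\gamma=1$. We call an inequality \emph{tight} if $\xi^0$ satisfies it with equality.

We claim that all the infima are attained. Let $U$ be the set of reachable nodes where this fails. Every tight inequality for a node in $U$ must be an arrow starting in $U$. Multiply $\xi^0$ by $1+\eta$ on $U$. The tight arrows into $U$ remain valid because $\mathsf{c}\ge0$, and all other inequalities remain valid for small $\eta>0$. By maximality, $U$ is empty. Consequently, there is $\nu$ such that
\begin{align}\label{Attained}
\ml{A}_\nu(v;\xi_v^0)>0\ \ \mbox{for all reachable nodes}\ v.
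\end{align}

By \eqref{R3}, each component has a reachable node. If $u_i$ is undamped, $\gamma\le1$ and $j\to i$, then $(i,\gamma)$ receives an arrow from every node of $u_j$. So an unreachable node $(i,\gamma)$ belongs to a damped component and has $\gamma>\theta_i$. At such nodes we set $\xi_v^0:=M\rho(\gamma)$. All arrows into them start at unreachable nodes and satisfy $\lambda\rho(\sigma)=\rho(\gamma)$. Hence, for large $M$, every arrow starting at an unreachable node holds strictly.

We interpolate $\xi^0$ affinely and denote its defect by $D^0$. By Lemma~\ref{Lemma-Vertex}, $D^0\ge0$ everywhere. A zero of $D^0$ is a convex combination of vanishing vertices. Therefore:
\begin{itemize}
\item[$(\ast)$] If $D^0$ has a zero over a node $v$, then $v$ is reachable. If this zero has $\lambda>0$ and $\sigma\in\Sigma_0$, then $(j,\sigma)$ is reachable as well.
\end{itemize}

\medskip
\noindent\textit{Step 2: Tight cycles cannot carry an unbounded gain.}
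A reachable node $v$ is called \emph{large} if $\ml{A}_\nu(v;\xi_v^0)=\infty$ for some $\nu$. By Lemma~\ref{Lemma-Transfer}(a), a tight arrow from a large node ends at a large node. We claim that no cycle of tight arrows passes through a large node.

Arrows into the zone $2$ start in the zone $2$. So a cycle which meets this zone stays in it. Suppose that such a cycle is tight, and put $d_i:=\xi_i^0(1)-\xi_i^0(2)$. Along the cycle, $\xi_i^0(2)=p_{ij}\xi_j^0(2)-\beta_i$. Then \eqref{R1} with $\gamma=1$ and $\sigma\in\{2,1\}$ gives $d_i\le0$ and $d_i\le p_{ij}d_j-1$. Thus, $d_i<d_j$ at each step of the cycle, which is impossible.

Now take a tight cycle through a large node $v=(i,\gamma)$, with all its zones at most $1$. Let $P$ and $\Lambda$ be the products of the numbers $p_{ij}$ and $\lambda$ along it. Composing the equalities \eqref{Arrow} gives $\xi_v^0=\Lambda P\xi_v^0-\mathsf{c}'$ with $\mathsf{c}'>0$. Hence, $P>\Lambda^{-1}\ge1$.

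Put $Y(T):=T^{\xi_v^0}\ml{M}_2(v;T)$. We apply Lemma~\ref{Lemma-Transfer}(a) once around the cycle and cover the final set $Q_{\nu'}$ by boundedly many sets $Q_2$. This gives $\nu'$, $c$ and $T_*$ such that each $T\ge T_*$ has a successor
\begin{align*}
T^+\in[T^{1/\Lambda},\nu'T^{1/\Lambda}]\ \ \mbox{with}\ \ Y(T^+)\ge c\,Y(T)^P.
\end{align*}
Since $v$ is large, $Y$ is unbounded as $T\to\infty$. Choose $T_0\ge T_*$ with $Y(T_0)$ sufficiently large, and let $T_{l+1}:=T_l^+$. Then $\log Y(T_l)\gtrsim P^l$. On the other hand, Lemma~\ref{Lemma-Apriori} gives
\begin{align*}
\log Y(T_l)\lesssim\log T_l\lesssim(l+1)\Lambda^{-l}.
\end{align*}
This contradicts $P>\Lambda^{-1}$, and the claim is proved.

\medskip
\noindent\textit{Step 3: Two perturbations of the profile.}
By Step 2, the tight arrows between large nodes form an acyclic graph. So we can choose numbers $h_v$, positive at the large nodes and zero at the others, such that $h_v>\lambda p_{ij}h_{v'}$ for every tight arrow ending at a large node. Interpolate $h$ affinely, put $\xi^\delta:=\xi^0-\delta h$, and denote the defect of $\xi^\delta$ by $D^\delta$.

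For small $\delta>0$, we have $D^\delta\ge\frac12D^0$ at all vertices over the nodes, and $D^\delta>0$ at all vertices over large nodes. By the affine structure described in Section~\ref{Sec-Vertex},
\begin{align}\label{Ddelta}
D^\delta\ge\tfrac12D^0\ge0\ \ \mbox{everywhere},\qquad D^\delta>0\ \ \mbox{over large nodes}.
\end{align}

An \emph{edge} is a pair $(i,I)$, where $I$ is an open interval between consecutive points of $\Sigma_0$. We call it \emph{full} if there are $\nu$ and $A>0$ such that $\ml{A}_\nu(i,\gamma;\xi_i^0(\gamma))\ge A$ for all $\gamma\in I$. Define $\varsigma_i$ to be $1$ at the midpoints of the non-full edges of $u_i$, to be $0$ at all other points of $\Sigma$, and to be affine in between. Our profile is $\xi:=\xi^\delta+\eta\varsigma$ with a small $\eta>0$. Its defect is
\begin{align*}
D=D^\delta+\eta\big(\lambda p_{ij}\varsigma_j(\sigma)-\varsigma_i(\gamma)\big).
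\end{align*}

\medskip
\noindent\textit{Step 4: Verification of} (G).
By Lemma~\ref{Lemma-Vertex}(a), it suffices to consider $\gamma\in\Sigma$. There are three cases.

\smallskip
\emph{Case 1: $v=(i,\gamma)$ is a node.} Here $D\ge D^\delta\ge0$. Suppose that $D$ has a zero over $v$. By \eqref{Ddelta}, it is also a zero of $D^0$, and $v$ is reachable but not large. If $\lambda>0$ at this zero, then $\varsigma_j(\sigma)=0$. So either $\sigma$ lies in a full edge of $u_j$, or $(j,\sigma)$ is a node, which is reachable by $(\ast)$. In both situations,
\begin{align*}
\ml{A}_\nu(j,\sigma;\xi_j^0(\sigma))\ge A
\end{align*}
with $\nu$ and $A>0$ independent of the zero, thanks to \eqref{Attained}. If there were infinitely many zeros, Lemma~\ref{Lemma-Transfer}(c) with $J\to\infty$ would show that $v$ is large. If a zero violated (G3), Lemma~\ref{Lemma-Transfer}(a) would show the same. So (G2) and (G3) hold over $v$.

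Since $D=D^\delta$ for $\gamma,\sigma\in\Sigma_0$, Lemma~\ref{Lemma-Vertex} now implies that $\xi^\delta$ satisfies (G3) for all $\gamma$.

\smallskip
\emph{Case 2: $\gamma$ is the midpoint of a full edge $(i,I)$.} Again $D\ge D^\delta$, which gives (G1) and (G3). Suppose that $D$ has infinitely many zeros over $\gamma$. Apart from the origin, they are zeros of $D^\delta$ with $\varsigma_j(\sigma)=0$. So infinitely many of them lie in one $\Sigma_0$-cell belonging to a full edge of $u_j$, or in the intersection of one $\Sigma_0$-cell with a ray $\sigma\in\Sigma_0$. Two distinct vertices of this set are then zeros of $D^\delta$. By Lemma~\ref{Lemma-Vertex}(b), there is a non-degenerate segment of zeros of $D^\delta$ over an endpoint of $I$. It lies in the same closed sector or ray, so $D=D^\delta=0$ on it. This contradicts Case 1.

\smallskip
\emph{Case 3: $\gamma$ is the midpoint of a non-full edge $(i,I)$.} Suppose that a vertex of a $\Sigma_0$-cell is a zero of $D^0$ over $\gamma$. By Lemma~\ref{Lemma-Vertex}(b), it is a zero over all of $\bar I$. Consider the following possibilities.
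\begin{itemize}
\item The vertex is the origin.
\item The vertex lies on a ray $\sigma\in\Sigma_0$ and has $\lambda>0$. Then $\lambda>0$ over one endpoint of $I$, so $(j,\sigma)$ is reachable by $(\ast)$, and \eqref{Attained} applies.
\item The vertex is the diagonal point, and $(j,I)$ is full.
\end{itemize}
The constants in Lemma~\ref{Lemma-Transfer} are uniform in $\gamma$. Hence, each of these possibilities would make $(i,I)$ full. So the only possible zero of $D^0$ over $\gamma$ is the diagonal point, with $(j,I)$ not full. At that point, $D\ge\eta(p_{ij}-1)>0$. At the other vertices of the $\Sigma$-cells, which are finite in number, $D^\delta>0$ by \eqref{Ddelta}. Thus, $D>0$ over $\gamma$ if $\eta$ is small.

\smallskip
This proves Proposition~\ref{Prop} and completes the proof of Theorem~\ref{Thm}.\qed

\section{Proof of Corollary~\ref{Cor}}

We write $\xi=(U,V)$. Here $\Sigma_0=\{\theta_1,\theta_2,1,2\}$.

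\medskip
\noindent\textit{Necessity of $\Gamma\le0$.}
Assume (G), and put $\alpha:=U(\theta_1)/\theta_1$. By \eqref{R1} and \eqref{R2},
\begin{align}
\theta_1(\alpha+2)&\le pV(\theta_1),&V(\theta_1)&\le\theta_1(q\alpha-2),\label{Loop1}\\
\theta_2\alpha+2\theta_1&\le pV(\theta_2),&V(\theta_2)&\le\theta_1(q\alpha-2)+(n-2)(\theta_2-\theta_1).\label{Loop2}
\end{align}
Eliminating $V$, we obtain, respectively,
\begin{align}
\alpha(pq-1)&\ge2(p+1),\label{I}\\
\alpha(pq-\vartheta^{-1})&\ge2(p+1)-(n-2)(\vartheta^{-1}-1)p.\label{II}
\end{align}
Both right-hand sides are positive, and $\alpha>0$ by \eqref{I}. So both inequalities become strict when $\alpha$ increases.

Next, $\alpha\le\alpha_*$. This follows from \eqref{R3} and the first inequality of \eqref{Loop2}, together with the inequality $\alpha\le pV(2)-\beta_1$ from \eqref{R1} if $b_2\equiv0$. The validity of \eqref{I} and \eqref{II} at $\alpha_*$ is exactly the condition $\Gamma\le0$.

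\medskip
\noindent\textit{The critical case.}
Assume (G) and $\Gamma=0$. Then $\alpha=\alpha_*$, and equality holds throughout \eqref{Loop1} or throughout \eqref{Loop2}. The latter is true whenever $\alpha_*\ge(n-2)p$. Outside \eqref{Exception}, one of the following cases occurs, and each of them contradicts (G2).
\begin{itemize}
\item Let $\alpha_*=n$. In the channel (H) over $(u,\theta_1)$, the defect vanishes at the origin and at the vertex with $\sigma=\theta_1$ or $\sigma=\theta_2$. So it vanishes on the segment between them.
\item Let $b_2\not\equiv0$ and $\alpha_*=np-2\vartheta$, or let $b_2\equiv0$, $n=2$ and $\alpha_*=p-1-\beta_1$. Then equality holds in \eqref{Loop2}, and hence also in \eqref{R3} for $V(\theta_2)$. In the channel (H), respectively (W), over $(v,\theta_2)$, the defect vanishes on the segment $0\le\lambda\le1$, $\sigma=\theta_1$.
\item Let $b_2\equiv0$ and $\alpha_*=\frac{n-1}2p-\beta_1$, with $n=2$ or $\beta_1=0$. Then equality holds in \eqref{Loop2}. The channel (W) with $\lambda=2-\gamma$ and $\sigma=\theta_1$ therefore gives
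\begin{align*}
V(\gamma)\le(2-\gamma)V(1)+(\gamma-1)\tfrac{n-1}2\ \ \mbox{for}\ \ 1\le\gamma\le2.
\end{align*}
In the channel (H) over $(u,\theta_1)$, take $\lambda=\theta_1$ and $\sigma\in[1,2]$. Since $pV(1)=\alpha+\beta_1+1$, we find
\begin{align*}
D=\theta_1\big(pV(\sigma)-\beta_1-(2-\sigma)-\alpha\big)\le0.
\end{align*}
So the defect vanishes on this whole segment.
\end{itemize}

\medskip
\noindent\textit{Sufficiency of $\Gamma<0$.}
In this case $\alpha_*>0$. Choose $\alpha\in(0,\alpha_*)$ for which \eqref{I} and \eqref{II} are strict. With a small $\eta>0$, put
\begin{align*}
U(\gamma):=\alpha\gamma,\qquad V(\gamma):=\frac{\alpha\gamma+2\theta_1}p+\eta\qquad\mbox{for}\ \ \gamma\in\{\theta_1,\theta_2\}.
\end{align*}
If $b_2\equiv0$, put $U(2):=\alpha$ and $V(2):=\frac{n-1}2-\eta$. Otherwise, put $U=V:=M$ at $\gamma\in\{1,2\}$, with $M$ large.

The inequalities \eqref{Loop1} and \eqref{Loop2} hold strictly. Moreover, \eqref{I} gives $q\alpha>2$ and $V(\theta_1)\le V(\theta_2)<\theta_2(q\alpha-2)$. Together with $\alpha<\alpha_*$, these facts show that all of \eqref{R1}--\eqref{R3} hold strictly. So (G) holds by Remark~\ref{Remark-Test}.

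\medskip
\noindent\textit{Sufficiency of \eqref{Exception}.}
Write $\beta:=\beta_1$, $\theta:=\theta_1$, $\alpha:=p-\beta<3$ and $\delta:=\theta(q\alpha-3)$. The equation $\Gamma=0$ reads $p(q\alpha-3)=2-\beta$. Therefore,
\begin{align*}
p\delta=\tfrac12(1+\beta)(2-\beta)>1,
\end{align*}
precisely because $0<\beta<1$. Take
\begin{align*}
U(\gamma):=\alpha\rho(\gamma),\qquad V(\gamma):=\rho(\gamma)+\delta\tau(\gamma).
\end{align*}
The quantity $pV(\sigma)-\beta-\tau(\sigma)-\alpha\rho(\sigma)$ equals $0$, $p\delta-1$ and $0$ at $\sigma=\theta$, $1$ and $2$, respectively. Hence, all inequalities for $U$ hold, and the vanishing vertices are those with $\lambda>0$ and $\sigma\in\{\theta,2\}$. These two rays have no cell in common.

Since $q\alpha>3$, all inequalities for $V$ hold as well. The only vanishing vertices are the one with $\sigma=\theta$ in (S) over $\gamma=\theta$, those with $\sigma=\theta$ over $\gamma=1$, and the origin over $\gamma=2$. Thus, no cell has two vanishing vertices, and (G) holds by Lemma~\ref{Lemma-Vertex}(c). Theorem~\ref{Thm} now gives the corollary.\qed

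\end{document}
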